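\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal orbits of $s$-representations and area-minimizing cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all but finitely many minimal orbits of $s$-representations
span area-minimizing cones.
For principal orbits of irreducible $s$-representations of rank at least three,
we determine the stable cones and show that they are area-minimizing,
with one undecided case.
\end{abstract}

\maketitle

\section{Introduction}

The $s$-representations, or isotropy representations of symmetric spaces,
supply a large family of minimal submanifolds of spheres.
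By Hirohashi-Song-Takagi-Tasaki \cite{HSTT}, each face of the Weyl chamber
carries exactly one minimal orbit up to scale,
although its position is usually not known explicitly.
It is natural to ask which of these orbits give area-minimizing cones.
Ikawa-Sakai-Tasaki \cite{IST} classified the austere orbits,
to which a construction of Harvey-Lawson \cite{HL} attaches
special Lagrangian cones in a space of twice the dimension.
Their list is short, and it contains no principal orbit of rank at least three.
Here we study the cone over the orbit itself, for an arbitrary minimal orbit.

In rank two the principal orbits are hypersurfaces of the sphere.
The question then goes back to Simons \cite{Simons} and
Bombieri-De Giorgi-Giusti \cite{BDG}, and it was answered by the work of
Lawson \cite{Lawson}, Ferus-Karcher \cite{FK}, Lawlor \cite{Lawlor} and others.
Singular orbits of rank two were treated by Ohno-Sakai \cite{OS} and
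Tang-Zhang \cite{TZ}, and two borderline cases were settled recently by
Liu \cite{Liu} and Cui-Jiao-Zhu \cite{CJZ}.
In higher rank, the results we know of concern particular families.
Cheng \cite{Cheng} found one series and two further examples of
homogeneous area-minimizing cones of codimension two.
Kerckhove \cite{Kerckhove}, Hirohashi-Kanno-Tasaki \cite{HKT},
Kanno \cite{Kanno} and Jiao-Cui \cite{JC} dealt with orbits through edges of
the Weyl chamber, and \cite{OS} includes a non-isolated orbit of type $A_3$.
For products see \cite{OS}, \cite{TZ} and \cite{Zhang}.

We obtain two results which hold in arbitrarily high rank.
First, {\it every minimal orbit of dimension at least $724$ of any
$s$-representation spans an area-minimizing cone}.
Hence only finitely many minimal orbits fail to do so.
Second, consider the minimal principal orbit of an irreducible
$s$-representation of rank at least three,
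and let $\mu$ be the sum of the multiplicities of the simple restricted roots.
{\it Its cone is stable if and only if $\mu\ge 8$, and in that case it is
area-minimizing, except possibly for the split form of $E_8$.}
We have not been able to decide this one case.
Apart from it, this classifies the area-minimizing cones over
irreducible isoparametric submanifolds of codimension at least two in spheres.

We use area-nonincreasing retractions.
The method is due to Lawlor \cite{Lawlor}, and its equivariant form
to \cite{HKT} and \cite{OS}.
The difficulty is to estimate the Jacobian without knowing where the orbit is.
For this we regard the minimality condition as the equilibrium equation
of a system of charges, and use exact identities which such equilibria satisfy.
For principal orbits these identities come from the theory of
Calogero-Moser systems \cite{Perelomov}, \cite{ABCOP}.

Section 2 contains the definitions and five solutions of a differential inequality.
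In Section 3 we turn these into a criterion for an orbit to span an
area-minimizing cone (Proposition~\ref{pro:criterion}).
The first result is proved in Section 4 (Theorem~\ref{thm:large})
and the second in Section 5 (Theorem~\ref{thm:principal}).
Section 6 gives consequences and examples.

\section{Definitions and a differential inequality}

Let $M$ be a closed connected $N$-dimensional minimal submanifold of a sphere
centered at the origin, and put $C_M=\{tx\mid t\ge0,\ x\in M\}$.

\begin{dfn}\rm
The cone $C_M$ is {\it area-minimizing} if its part in the unit ball has least
mass among rectifiable currents modulo $2$ with the same boundary, and also
among integral currents with the same boundary when $M$ is orientable.
It is {\it stable} if the second variation of area is nonnegative for all normal
fields with compact support in $C_M-\{0\}$.
\end{dfn}

An area-minimizing cone is stable.
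The next definition is a form of Lawlor's differential inequality.

\begin{dfn}\rm
Let $a>0$, and let $\omega$ be a polynomial which is positive on $[0,1]$. Put
$$
\Phi(z)=\frac1a\int_0^z\frac{t\,\omega(t)}{1-t}\,dt\qquad(0\le z<1).
$$
We call $(a,\omega)$ {\it admissible} if there is a positive $C^1$ function $w$
on $[0,1)$ with
\begin{equation}\label{eq:w}
w(0)=1,\quad w'(0)=0,\quad \lim_{z\to1}w(z)=0,\quad
w^2+\frac{a^2}{4}(w')^2\le e^{-2\Phi}.
\end{equation}
\end{dfn}

\begin{lem}\label{lem:pairs}
The following five pairs $(a,\omega)$ are admissible.
The decimals are exact, and the last column is used in the proof.
$$
\begin{array}{c|l|l|l}
 & a & \omega & u\\ \hline
\mathrm{I} & .8165 & .8165 & .52+.6z\\
\mathrm{II} & .71 & 1.222-.407z-.067z^2 & .523+.64z\\
\mathrm{III} & .53 & 1.812-.603z & .45+.62z\\
\mathrm{IV} & .651 & 1.49-.895z+.03z^2+.041z^3 & .56+.67z+.14z^2\\
\mathrm{V} & .662 & 1.44-.8z+.04z^2 & .55+.66z+.12z^2
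\end{array}
$$
\end{lem}

\begin{proof}
Put $E=(1-z)u$, and define $\varphi:[0,1]\to[0,\pi/2]$ by $\cot\varphi=E/z$.
Then $\varphi(0)=0$, $\varphi(1)=\pi/2$ and $\varphi'=(E-zE')/(z^2+E^2)>0$.
The function $w=e^{-\Phi}\cos\varphi$ satisfies
$$
aw'=-e^{-\Phi}(a\varphi'+\omega u)\sin\varphi .
$$
So (\ref{eq:w}) holds if $a\varphi'+\omega u\le2$, that is, if the polynomial
$$
P=(2-\omega u)(z^2+E^2)-a(E-zE')
$$
is nonnegative on $[0,1]$.
We expand $P$ and round its coefficients down.
Terms of degree greater than $7$ occur only for IV and V,
and their sum is nonnegative on $[0,1]$.
We obtain $P\ge\sum_{i=0}^7p_iz^i$ with the following $p_i$.
{\small
$$
\begin{array}{c|rrrrrrrr|r}
 &p_0&p_1&p_2&p_3&p_4&p_5&p_6&p_7&p_*\\ \hline
\mathrm{I}&.0014&-.0014&.0717&-.3386&.6141&-.1764&0&0&.437\\
\mathrm{II}&.0009&.0108&.0252&-.3519&.7496&-.2627&.1146&.0175&.618\\
\mathrm{III}&.0013&.0086&.1745&-.5938&.8110&-.4064&.1437&0&.548\\
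\mathrm{IV}&.0009&-.0123&.1988&-.6371&.5842&-.0250&.0062&.0726&.579\\
\mathrm{V}&.0013&-.0083&.1866&-.6139&.5946&-.0339&.0201&.0554&.587
\end{array}
$$}
Here $p_*$ is a lower bound for $p_4+p_5z+p_6z^2+p_7z^3$ on $[0,1]$.
It remains to show that $p_0+p_1z+p_2z^2+p_3z^3+p_*z^4\ge0$ on $[0,1]$.
For I and III we have $p_0+p_1z\ge0$ and $p_3^2<4p_2p_*$.
For II the cubic $p_1+p_2z+p_3z^2+p_*z^3$ is greater than $.002$.
For IV and V, subtracting
$p_*\bigl(z^2+\frac{p_3}{2p_*}z+\frac{p_1}{p_3}\bigr)^2$
leaves a positive constant plus a positive multiple of $z^2$.
\end{proof}

\section{Minimal orbits of $s$-representations}

Let $(G,K)$ be a symmetric pair with $G$ compact semisimple and $K$ connected.
Let $\mathfrak g=\mathfrak k+\mathfrak m$ be its canonical decomposition,
$\mathfrak a\subset\mathfrak m$ a maximal Abelian subspace,
$r=\dim\mathfrak a$ the rank, $W$ the Weyl group,
and $\bar C\subset\mathfrak a$ a closed Weyl chamber.
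We write $R_+$ for the set of indivisible positive restricted roots,
and $\alpha(x)=\langle\alpha,x\rangle$.
We count $2\alpha$ together with $\alpha$.
Thus $\mathfrak k_\alpha$ and $\mathfrak m_\alpha$ are the sums of the
root spaces of $\alpha$ and $2\alpha$, and $m_\alpha=\dim\mathfrak m_\alpha\ge1$.

Every orbit meets $\bar C$ exactly once.
The stabilizer in $K$ of a point of $\bar C$ fixes pointwise the closure of the
face containing that point \cite{HKT}.
For $H\in\bar C-\{0\}$ we put
$$
M=\mathrm{Ad}(K)H,\qquad R_H=\{\alpha\in R_+\mid\alpha(H)>0\},\qquad
v_\alpha=\frac{\alpha}{\alpha(H)}\quad(\alpha\in R_H).
$$
Then $T_HM=\sum_{\alpha\in R_H}\mathfrak m_\alpha$ has dimension
$N=\sum_{\alpha\in R_H}m_\alpha$.
The normal space in $\mathfrak m$ is the centralizer $\mathfrak m^H$ of $H$,
and the stabilizer $Z$ of $H$ moves each of its vectors into $\mathfrak a$.
For $\xi\in\mathfrak a$ the shape operator $A_\xi$ acts on $\mathfrak m_\alpha$
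as $-\langle v_\alpha,\xi\rangle$ (see \cite[Sections 3 and 5]{IST}).

From now on $M$ is minimal in its sphere, and we normalize $|H|^2=N$.
Minimality then reads
\begin{equation}\label{eq:min}
\sum_{\alpha\in R_H}m_\alpha v_\alpha=H.
\end{equation}
We define a symmetric operator $Q$ on $\mathfrak a$, with largest eigenvalue
$\lambda$, and a constant $c$ by
$$
Q\xi=\sum_{\alpha\in R_H}m_\alpha\langle v_\alpha,\xi\rangle v_\alpha,
\qquad c=\frac{4N}{(N+1)^2}<\frac4{N+2}.
$$
Note that $QH=H$.
For $x=H+\xi\in\mathfrak a$ put $s_\alpha=-\langle v_\alpha,\xi\rangle$,
so that $\alpha(x)/\alpha(H)=1-s_\alpha$.
Where all $s_\alpha<1$ we define
\begin{equation}\label{eq:V}
V(x)=\frac{|x|^2-N}{2}-\sum_{\alpha\in R_H}m_\alpha\log\frac{\alpha(x)}{\alpha(H)}
=\frac{|\xi|^2}{2}-\sum_{\alpha\in R_H}m_\alpha\bigl(s_\alpha+\log(1-s_\alpha)\bigr).
\end{equation}
The two expressions agree by (\ref{eq:min}).
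At $H$ the function $V$ and its gradient vanish, and its Hessian is $1+Q$.

\begin{pro}\label{pro:criterion}
Let $(a,\omega)$ be admissible.
Suppose that whenever $\xi\in\mathfrak a$ and $z=a|\xi|/\sqrt c<1$, we have
$s_\alpha<1$ for all $\alpha\in R_H$ and $V(H+\xi)\le\Phi(z)$.
Then $C_M$ is area-minimizing.
\end{pro}

\begin{proof}
For $x\in\mathfrak m^H-\{0\}$ let $\theta(x)$ be the angle between $x$ and $H$.
Put
$$
\zeta(x)=a(N+1)\theta(x)/2,\qquad \hat x=\sqrt N\,x/|x|,\qquad
B=\{x\mid\zeta(x)<1\}.
$$
Since $|\hat x-H|\le\sqrt N\theta(x)=\sqrt c\,\zeta(x)/a$ and $\Phi$ is increasing,
\begin{equation}\label{eq:onB}
\alpha(x)>0\quad(\alpha\in R_H),\qquad V(\hat x)\le\Phi(\zeta(x))
\qquad\text{for }x\in B\cap\mathfrak a .
\end{equation}
Each point of $B$ is conjugate under $Z$ to a point $x\in\mathfrak a$ on which the
roots in $R_+-R_H$ are nonnegative.
By (\ref{eq:onB}) this $x$ lies in $\bar C$, and $H$ lies in the closure of its face.
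So the stabilizer of $x$ is contained in $Z$.
Moreover $[\mathfrak k_\alpha,x]=\mathfrak m_\alpha$ for $\alpha\in R_H$.
Therefore $[k,x]\mapsto\mathrm{Ad}(k)x$ is a diffeomorphism of $K\times_ZB$
onto an open set $U\subset\mathfrak m$.

Take $w$ as in (\ref{eq:w}) and put $f(x)=|x|\,w(\zeta(x))^{1/(N+1)}$.
This function is $Z$-invariant, and it is $C^1$ on $B$ because $w'(0)=0$.
For $0<\varepsilon<1$ define $\Pi:\mathfrak m\to C_M$ by $\Pi=0$ outside $U$ and
$$
\Pi(\mathrm{Ad}(k)x)=\max\{f(x)-\varepsilon,0\}\,\mathrm{Ad}(k)H/|H|
\qquad(k\in K,\ x\in B).
$$
Bounded parts of the set $\{f\ge\varepsilon\}$ are relatively compact in $U$,
so $\Pi$ is locally Lipschitz.
Let $x\in B\cap\mathfrak a$ and $f(x)>\varepsilon$.
Then $d\Pi_x$ maps $\mathfrak m^H$ to $\mathbf RH$ by $df$,
and acts on $\mathfrak m_\alpha$, $\alpha\in R_H$, as the scalar
$(f-\varepsilon)\alpha(H)/(|H|\alpha(x))$.
Hence its Jacobian on any $(N+1)$-plane is at most
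$$
|\nabla f|\prod_{\alpha\in R_H}
\left(w^{1/(N+1)}\frac{\alpha(H)}{\alpha(\hat x)}\right)^{m_\alpha}
=\left(w^2+\frac{a^2}{4}(w')^2\right)^{1/2}e^{V(\hat x)}\le1,
$$
by (\ref{eq:w}) and (\ref{eq:onB}).
By equivariance and the area formula, $\Pi$ does not increase the mass of
$(N+1)$-dimensional rectifiable currents.

Let $C^t$ be the part of $C_M$ in the ball of radius $t$, and let $T$ be a
competitor with $\partial T=\partial C^1$, for either group of coefficients.
Projecting onto the ball, we may assume that $T$ has compact support.
Then $\Pi_\#T-C^{1-\varepsilon}$ is a compactly supported cycle in $C_M$.
Since $C_M-\{0\}$ is a connected noncompact manifold of dimension $N+1$,
this cycle vanishes by the constancy theorem \cite[4.1.31, 4.2.26]{Federer}.
Thus $\mathbf M(T)\ge(1-\varepsilon)^{N+1}\mathbf M(C^1)$,
and we let $\varepsilon\to0$.
\end{proof}

We shall also need the well-known identity
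\begin{equation}\label{eq:cross}
\sum_{\alpha,\beta\in R_+,\ \alpha\ne\beta}
\frac{m_\alpha m_\beta\langle\alpha,\beta\rangle}{\alpha(x)\beta(x)}=0 .
\end{equation}
Indeed, the product of the left side with $\prod_{\alpha\in R_+}\alpha(x)$ is a
$W$-skew polynomial of degree less than $\#R_+$, and so it is zero.

\section{Cones over orbits of large dimension}

In this section the orbit may be singular and the pair may be reducible.

\begin{thm}\label{thm:large}
Let $M$ be an $N$-dimensional minimal orbit of an $s$-representation.
Then $C_M$ is area-minimizing in each of the following cases:
\begin{enumerate}
\item $N\ge724$,
\item $N\ge510$ and the representation is irreducible.
\end{enumerate}
\end{thm}

We first reduce the theorem to an estimate of $\lambda$.

\begin{lem}\label{lem:six}
If $6(\lambda+1)\le N+2$, then $C_M$ is area-minimizing.
\end{lem}

\begin{proof}
We use the pair I, for which $\Phi(z)=\sum_{n\ge2}z^n/n$.
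Since $c(\lambda+1)<2/3<a^2$, we have $\sqrt{\lambda+1}\,|\xi|\le z$.
From $\sum m_\alpha s_\alpha^2\le\lambda|\xi|^2$ and $m_\alpha\ge1$ we get
$|s_\alpha|\le z$, and
$\sum m_\alpha|s_\alpha|^n\le(\sqrt\lambda\,|\xi|)^n$ for $n\ge2$.
So (\ref{eq:V}) gives
$$
V(H+\xi)\le\frac{|\xi|^2}{2}+\sum_{n\ge2}\frac{(\sqrt\lambda\,|\xi|)^n}{n}
\le\Phi(z),
$$
and Proposition~\ref{pro:criterion} applies.
\end{proof}

The next lemma is a weighted version of the sum rules for the zeros of
classical polynomials \cite{ABCOP}.

\begin{lem}\label{lem:sum}
Let $x_1,\dots,x_q$ be distinct real numbers with weights $n_1,\dots,n_q$.
Put $x_{ij}=x_i-x_j$ and $b_i=\sum_{j\ne i}n_j/x_{ij}$.
Then $\sum n_ib_i=0$ and
$$
b_i^2+\sum_{j\ne i}\frac{n_j(n_j+2n_i)}{x_{ij}^2}
=2\sum_{j\ne i}n_j\frac{b_i-b_j}{x_{ij}} .
$$
\end{lem}

\begin{proof}
The first assertion is clear.
Expanding $b_i^2$ and using
$1/(x_{ij}x_{il})=(1/x_{ij}-1/x_{il})/x_{jl}$, we obtain
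$$
b_i^2=\sum_{j\ne i}\frac{n_j^2}{x_{ij}^2}
+2\sum_{j\ne i}\frac{n_j}{x_{ij}}\left(b_j+\frac{n_i}{x_{ij}}\right).
$$
Subtract this from $2b_i^2=2\sum_{j\ne i}n_jb_i/x_{ij}$.
\end{proof}

In the following three propositions the pair is irreducible.
If all multiplicities are divided by $m$ and $H$ by $\sqrt m$,
then (\ref{eq:min}) and $Q$ are unchanged.
So to estimate $\lambda$ in the classical types we may assume that the roots
$e_p-e_{p'}$ have multiplicity $1$.

\begin{pro}\label{pro:A}
In type $A$ we have $6(\lambda+1)\le\max\{N,510\}+2$.
\end{pro}

\begin{proof}
Let the type be $A_{n-1}$, and let $x_1,\dots,x_q$ be the distinct coordinates
of $H$, occurring $n_1\ge\dots\ge n_q$ times.
Then $\sum n_ix_i=0$, and (\ref{eq:min}) says that $b_i=x_i$.
Lemma~\ref{lem:sum} becomes
\begin{equation}\label{eq:sumA}
x_i^2+\sum_{j\ne i}\frac{n_j(n_j+2n_i)}{x_{ij}^2}=2(n-n_i).
\end{equation}
Put $S_i=\sum_{j\ne i}n_j/x_{ij}^2$.
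From $(\xi_p-\xi_{p'})^2\le2\xi_p^2+2\xi_{p'}^2$ we have $\lambda\le2\max S_i$.
By (\ref{eq:sumA}), $3S_i\le2(n-1)$, and hence $6(\lambda+1)\le8n$.

We may therefore assume $8n>\max\{N,510\}+2$, so that $n\ge65$.
Put $n'=n-n_1$. We know that $N\ge(n^2-\sum n_i^2)/2$.
This is at least $n^2/4$ if $n_1\le n/2$, and it is always at least $n'(n-n')$.
Since $N<8n$, it follows that $n'\le9$.

By (\ref{eq:sumA}) we have $x_1^2\le2n'$, $2S_1\le2n'$, and $x_i^2\le2n$ for all $i$.
Also $n_1|x_1|\le n'\sqrt{2n}$, because $\sum n_ix_i=0$.
For $i\ne1$ we insert $x_i^2=x_{i1}^2+2x_1x_i-x_1^2$ in (\ref{eq:sumA})
and use $x_{i1}^2+n_1^2/x_{i1}^2\ge2n_1$. This gives
$$
2S_i\le2n-x_i^2-\frac{n_1^2}{x_{i1}^2}
\le2n'+x_1^2+2|x_1x_i|\le4n'\left(1+\frac n{n_1}\right)<78 .
$$
Thus $6(\lambda+1)<512$.
\end{proof}

\begin{pro}\label{pro:B}
In types $B$, $C$, $BC$ and $D$ we have $6(\lambda+1)\le\max\{N,510\}+2$.
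\end{pro}

\begin{proof}
Let $k\ge0$ be the total multiplicity of $e_p$ and $2e_p$,
after the normalization above.
Changing a sign if necessary, we may assume that the coordinates of $H$ are
nonnegative.
Let $0$ occur $n_0\ge0$ times, and let the distinct positive coordinates $x_i$
occur $n_i$ times $(i\ge1)$. Put
$$
n=\sum_{i\ge1}n_i,\qquad y_i=x_i^2,\qquad y_{ij}=y_i-y_j,\qquad
k_i=\frac{n_i-1}{2}+2n_0+k .
$$
All sums below run over positive indices.
Equation (\ref{eq:min}) reads
$$
b_i:=\sum_{j\ne i}\frac{n_j}{y_{ij}}=\frac12-\frac{k_i}{2y_i},
$$
and so $\sum n_ik_i/y_i=n$.
We apply Lemma~\ref{lem:sum} to the points $y_i$ and multiply by $y_i$.
The right side becomes
$$
\sum_{j\ne i}n_j\left(\frac{k_j}{y_j}+\frac{k_j-k_i}{y_{ij}}\right)
=n-\frac{n_ik_i}{y_i}+\frac12\sum_{j\ne i}\frac{n_j^2}{y_{ij}}-\frac{n_ib_i}{2}.
$$
After rearranging we obtain
$$
y_ib_i^2+\sum_{j\ne i}n_j\frac{n_j(y_i+y_j)+4n_iy_i}{2y_{ij}^2}
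+\frac{3n_ik_i}{4y_i}=n-\frac{n_i}{4}.
$$
In particular
\begin{equation}\label{eq:sumB}
S_i+\frac{3k_i}{4y_i}\le n-\frac14,\qquad\text{where}\quad
S_i=\sum_{j\ne i}n_j\frac{5y_i+y_j}{2y_{ij}^2}.
\end{equation}

We now bound $\langle Q\xi,\xi\rangle$ by a diagonal form.
If $H_p=x_i$ and $H_{p'}=x_j$ with $i\ne j$, the two roots $e_p\pm e_{p'}$
contribute
$$
\frac{2(y_i+y_j)(\xi_p^2+\xi_{p'}^2)-8x_ix_j\xi_p\xi_{p'}}{y_{ij}^2}
\le\frac{(6y_i+2y_j)\xi_p^2+(6y_j+2y_i)\xi_{p'}^2}{y_{ij}^2}.
$$
They contribute at most $(\xi_p^2+\xi_{p'}^2)/(2y_i)$ if $H_{p'}=x_i$,
and exactly $2(\xi_p^2+\xi_{p'}^2)/y_i$ if $H_{p'}=0$.
The root $e_p$ contributes $k\xi_p^2/y_i$.
So for $H_p=x_i$ the total coefficient of $\xi_p^2$ is
$$
\sum_{j\ne i}n_j\frac{6y_i+2y_j}{y_{ij}^2}+\frac{k_i}{y_i}
=\frac83S_i-\frac23b_i+\frac{k_i}{y_i}
=\frac83S_i+\frac{4k_i}{3y_i}-\frac13\le\frac{8n}{3}-1,
$$
by (\ref{eq:sumB}).
If $H_p=0$, then all $k_j\ge2$, and the coefficient is $\sum2n_j/y_j\le n$.
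Hence $6(\lambda+1)\le16n$.
If $n\le32$, this is at most $512$.
If $n\ge33$, it is at most $n(n-1)/2+2\le N+2$.
\end{proof}

\begin{pro}\label{pro:exc}
In the exceptional types we have $\lambda\le120$ and $N\le240$.
\end{pro}

\begin{proof}
Let $R^0=R_+-R_H$.
The reflection in $\gamma\in R^0$ fixes $H$ and commutes with $Q$,
so $Q\gamma=\lambda_\gamma\gamma$ with $\lambda_\gamma\ge0$.
Put $x=H+t\eta$ in (\ref{eq:cross}), with $\eta$ regular.
The terms with both roots in $R^0$ cancel, by (\ref{eq:cross}) for the
subsystem $R^0$.
Since $\sum_{\alpha\in R_H}m_\alpha\alpha/\alpha(x)=H-tQ\eta+O(t^2)$,
the limit $t\to0$ gives
$$
\sum_{\alpha,\beta\in R_H,\ \alpha\ne\beta}m_\alpha m_\beta\langle v_\alpha,v_\beta\rangle
=2\sum_{\gamma\in R^0}m_\gamma\lambda_\gamma\ge0 .
$$
By (\ref{eq:min}) we conclude that $\sum m_\alpha^2|v_\alpha|^2\le|H|^2=N$.
Hence $\lambda\le\mathrm{tr}\,Q\le N/\min m_\alpha$.
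The table of multiplicities \cite[Chapter X]{Helgason} shows that
$N\le240$ and $N\le120\min m_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Equation (\ref{eq:min}) and the operator $Q$ split according to the irreducible
factors.
Each nonzero component of $H$ gives a minimal orbit of dimension at most $N$.
If $N\ge724$, the three propositions give $6(\lambda+1)\le N+2$.
If the pair is irreducible and $N\ge510$, then it is of classical type and
the same inequality holds.
In both cases Lemma~\ref{lem:six} applies.
\end{proof}

\section{Cones over principal orbits}

In this section the pair is irreducible of rank $r\ge2$ and $H$ is regular,
so that $R_H=R_+$.
The orbit has trivial normal bundle and is therefore orientable.
Let $h$ be the Coxeter number of $W$, and let $\mu$ be the sum of $m_\alpha$
over the simple roots.
The roots fall into $r$ orbits of a Coxeter element, each with $h$ elements,
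and these orbits are represented by $W$-conjugates of the $r$ simple roots
\cite[VI.1.11]{Bourbaki}. Hence $N=\mu h/2$.

\begin{thm}\label{thm:principal}
Let $M$ be the minimal principal orbit of an irreducible $s$-representation
of rank at least three.
\begin{enumerate}
\item $C_M$ is stable if and only if $\mu\ge8$.
\item If $\mu\ge8$ and $(\mathfrak g,\mathfrak k)\ne(\mathfrak e_8,\mathfrak{so}(16))$,
then $C_M$ is area-minimizing.
\end{enumerate}
\end{thm}

By \cite[Chapter X]{Helgason}, the unstable cases belong to the following
symmetric spaces:
\begin{itemize}
\item $SU(n)/SO(n)$ for $4\le n\le8$, and $Sp(n)/U(n)$ for $3\le n\le7$,
\item $SO(p+q)/SO(p)\times SO(q)$ for $3\le p\le q\le8$, $(p,q)\ne(8,8)$,
\item $SU(p+q)/S(U(p)\times U(q))$ for $3\le p\le q\le4$,
\item the compact simple groups of rank three,
\item the exceptional spaces EI, EII, EV and FI.
\end{itemize}

Part (1) of the next lemma and the first identity of part (2) are due to
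Perelomov \cite{Perelomov}.
The use of invariant polynomials to triangularize the gradient flow appears
in Liu-Terng \cite{LT}.
We put
$$
\rho(s)=\frac{s^3(4-3s)}{(1-s)^2}.
$$
Then $\rho(s)\le0$ for $s\le0$, and $\rho(s)=\sum_{n\ge3}(n+1)s^n$ for $|s|<1$.

\begin{lem}\label{lem:calogero}
\begin{enumerate}
\item The eigenvalues of $1+Q$ are the degrees of $W$. In particular $\lambda=h-1$.
\item We have
$$
|\xi|^2+3\sum m_\alpha^2|v_\alpha|^2s_\alpha^2=|(1+Q)\xi|^2\le h^2|\xi|^2,
$$
and at any point $H+\xi$ of the open Weyl chamber
\begin{align*}
|\nabla V|^2
&=|\xi|^2+\sum m_\alpha^2|v_\alpha|^2s_\alpha^2\,\frac{3-2s_\alpha}{(1-s_\alpha)^2}\\
&=|(1+Q)\xi|^2+\sum m_\alpha^2|v_\alpha|^2\rho(s_\alpha).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be basic invariants of $W$, of degrees $d_1\le\dots\le d_r=h$.
They are local coordinates at $H$, and
$$
\langle\nabla V,\nabla f_i\rangle
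=d_if_i-\sum m_\alpha\frac{\langle\alpha,\nabla f_i\rangle}{\alpha(x)} .
$$
The last sum is an invariant polynomial of degree $d_i-2$,
so it is a polynomial in $f_1,\dots,f_{i-1}$.
Hence the linearization $1+Q$ of $\nabla V$ at its zero $H$ is triangular in
these coordinates, with diagonal entries $d_i$. This proves (1).

By (\ref{eq:cross}),
$$
|\nabla V|^2=|H+\xi|^2-2N+\sum m_\alpha^2|v_\alpha|^2(1-s_\alpha)^{-2}.
$$
Since $\nabla V=(1+Q)\xi+O(|\xi|^2)$, the constant and linear terms in $\xi$
vanish, and the quadratic term is $|(1+Q)\xi|^2$.
Now (2) follows from
$$
(1-s)^{-2}-1-2s=\frac{s^2(3-2s)}{(1-s)^2}=3s^2+\rho(s).\qedhere
$$
\end{proof}

\begin{pro}\label{pro:stable}
The cone $C_M$ is stable if and only if $N+2\ge4h$.
For $r\ge3$ this is equivalent to $\mu\ge8$.
\end{pro}

\begin{proof}
Each $\xi\in H^\perp\cap\mathfrak a$ extends to a $K$-invariant normal field on $M$.
This field is parallel, because $[\mathfrak k,\xi]\subset T_HM$.
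So normal fields on the cone are functions $X$ with values in
$H^\perp\cap\mathfrak a$, and the second variation is
$$
\int_{C_M}\left(|\nabla X|^2-\frac{N\langle QX,X\rangle}{|x|^2}\right).
$$
The largest eigenvalue of $Q$ on $H^\perp$ is $h-1$.
On a cone of dimension $N+1$ Hardy's inequality holds with the constant
$(N-1)^2/4$, which is sharp for radial functions.
So stability means $4N(h-1)\le(N-1)^2$, that is, $N+2+1/N\ge4h$.
As $N>1$ and $h$ are integers, this is $N+2\ge4h$, or $\mu\ge8-4/h$.
If $r\ge3$, then $h>4$ except in type $A_3$, where $h=4$ and $\mu\ne7$.
\end{proof}

We turn to part (2) of the theorem. Put
$$
\kappa=ch<\frac{8h}{\mu h+4}.
$$
Integrating along the segment from $H$ to $H+\xi$, we see that the hypothesis of
Proposition~\ref{pro:criterion} holds as soon as
\begin{equation}\label{eq:goal}
c|v_\alpha|^2\le a^2\quad(\alpha\in R_+),\qquad
\sqrt c\,|\nabla V(H+\xi)|\le\frac{z\,\omega(z)}{1-z}\quad
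\left(z=\frac{a|\xi|}{\sqrt c}<1\right).
\end{equation}
Note that the first condition gives $|s_\alpha|\le z$.

\begin{pro}\label{pro:nine}
If $\mu\ge9$, or if $\mu=8$ and all $m_\alpha=2$, then $C_M$ is area-minimizing.
\end{pro}

\begin{proof}
Taking $\xi=v_\alpha$ in Lemma~\ref{lem:calogero}(2), we get
$3m_\alpha^2|v_\alpha|^4\le h^2$. Thus
$$
c|v_\alpha|^2\le\frac{\kappa}{\sqrt3\,m_\alpha}.
$$
Suppose that this is at most $a^2$.
The function $(3-2s)/(1-s)^2$ is increasing for $s<1$ and equals $3$ at $s=0$.
So Lemma~\ref{lem:calogero}(2) gives
$$
|\nabla V|^2\le h^2|\xi|^2\,\frac{1-2z/3}{(1-z)^2}.
$$
Therefore (\ref{eq:goal}) holds provided that
$$
a^2\ge\frac{\kappa}{\sqrt3\min m_\alpha},\qquad
\omega(z)\ge\frac\kappa a\left(1-\frac z3-\frac{z^2}{18}\right).
$$
If $\mu\ge10$, then $\kappa<4/5$.
If $\mu=9$, then $h\le18$ and $\kappa<72/83$.
In both cases the pair II satisfies the two inequalities.
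If $\mu=8$ and all $m_\alpha=2$, then $r=4$, $h\le12$ and $\kappa<24/25$,
and the pair III satisfies them.
\end{proof}

Apart from the split form of $E_8$, the remaining cases with $r\ge3$ and
$\mu=8$ are as follows:
\begin{itemize}
\item types $A_8$ and $D_8$ with all multiplicities $1$,
\item type $B_r$, $3\le r\le8$, with multiplicity $1$ for $e_i\pm e_j$
and $k=9-r$ for $e_i$,
\item type $C_8$ with all multiplicities $1$.
\end{itemize}
The last case has the same vectors $v_\alpha$ and the same multiplicities
as $B_8$, so it needs no separate treatment.

\begin{pro}\label{pro:eight}
In these cases $C_M$ is area-minimizing.
\end{pro}

\begin{proof}
We use the pair V for $B_3$, $B_4$ and $B_5$, and the pair IV otherwise.
We have $(N,h)=(36,9)$ for $A_8$, $(56,14)$ for $D_8$, and $(8r,2r)$ for $B_r$.
So $\kappa<.9695$ where IV is used, and $\kappa<.952$ where V is used. Put
$$
L=\frac a{\sqrt c},\qquad g=\frac{\sqrt2}{L}=\frac{\sqrt{8N}}{(N+1)a}.
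$$
Then $z=L|\xi|$.
For a positive integer $j$ put $j^*=j$ if $j\le2$, and $j^*=j-1/2$ if $j\ge3$.

{\it Step 1. Every positive root $\beta$ of height $j$ satisfies}
\begin{equation}\label{eq:height}
m_\beta^{2/5}|v_\beta|\le L/j^* .
\end{equation}
We list the coordinates of $H$ in increasing order.
By (\ref{eq:min}) and Stieltjes' theorem \cite[Section 6.7]{Szego},
for $A_8$ they are the zeros of the Hermite polynomial $H_9$.
For $B_r$ they are the positive numbers $x_1<\dots<x_r$ whose squares are the
zeros of the Laguerre polynomial $L_r^{(k-1)}$.
For $D_8$ they are $x_0=0$ and the numbers $x_1,\dots,x_7$ belonging to $B_7$.

They are zeros of a solution of $y''+py=0$ \cite[Sections 5.1, 5.5]{Szego},
where $p=19-x^2$ for $A_8$, and
$$
p=4r+2k-x^2-\frac{(2k-1)(2k-3)}{4x^2}\qquad\text{for }B_r .
$$
By Sturm's theorem, consecutive zeros are at distance at least $\pi/\sqrt{\max p}$,
the maximum being taken between them.
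For $k\ge2$ we have $p\le4r+2k-\sqrt{(2k-1)(2k-3)}$.
For $B_8$ we have $p\le34$ on $[x_2,\infty)$, while $x_1^2=.1702\ldots$ and
$x_2^2=.9037\ldots$.
Furthermore, the three lowest coefficients of $L_r^{(k-1)}$ give
$$
x_1^{-4}\le\sum_ix_i^{-4}=\frac{r(r+k)}{k^2(k+1)}.
$$
We obtain the following bounds.
{\small
$$
\begin{array}{c|ccccccc}
 &A_8&B_8&B_7,\ D_8&B_6&B_5&B_4&B_3\\ \hline
g<&.7046&.5348&.5705&.6144&.6591&.7325&.8373\\
x_{i+1}-x_i>&.7207&.5379&.5710&.6146&.6685&.7391&.8381\\
x_1>& &.408&.660&.903&1.154&1.428&1.747
\end{array}
$$}
Thus all gaps exceed $g$, including $x_1-x_0$ for $D_8$.
This proves (\ref{eq:height}) for the roots $e_l-e_i$, of height $l-i$.
The root $e_i+e_l$ has height $i+l$.
For $D_8$ we have $x_i+x_l\ge(i+l)g$.
For $B_r$ we have $i+l\ge3$ and $x_1>3g/4$, so $x_i+x_l\ge(i+l-1/2)g$.
This proves (\ref{eq:height}) for these roots as well.
For the root $e_j$ of $B_r$, of height $j$, it suffices to have
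$$
x_1/g+j-1\ge k^{2/5}j^*/\sqrt2\qquad(1\le j\le r).
$$
Both sides are linear in $j$ for $j\ge3$,
and the table gives the inequality for $j=1,2,3,r$.
In particular the first condition of (\ref{eq:goal}) holds.

{\it Step 2. The estimate of $\nabla V$.}
Put $t_\beta=\max\{-\langle\beta,\xi\rangle/|\beta|,0\}$.
Two distinct roots of the same height have nonpositive inner product,
since otherwise their difference would be a root of height zero.
Fix a height $j$, and let $\eta=\sum t_\beta\beta/|\beta|$,
summed over the roots of that height. Then
$$
|\eta|^2\le\sum t_\beta^2=-\langle\eta,\xi\rangle\le|\eta||\xi|.
$$
Hence $\sum t_\beta^2\le|\xi|^2$, and so $\sum t_\beta^n\le|\xi|^n$ for $n\ge2$.
By (\ref{eq:height}) we have $m_\beta^2|v_\beta|^{n+2}\le(L/j^*)^{n+2}$ for $n\ge3$.
Discarding the roots with $s_\beta\le0$, we find
$$
\sum_{\mathrm{ht}\,\beta=j}m_\beta^2|v_\beta|^2\rho(s_\beta)
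\le\sum_{n\ge3}(n+1)(L/j^*)^{n+2}|\xi|^n\le(j^*)^{-5}L^2\rho(z).
$$
Since $\sum_{j\ge1}(j^*)^{-5}<1.045$, Lemma~\ref{lem:calogero}(2) yields
$$
c|\nabla V|^2\le\left(\frac z{1-z}\right)^2
\left(\frac{\kappa^2}{a^2}(1-z)^2+1.045\,a^2z(4-3z)\right).
$$
For IV the last factor is at most $1.49^2(1-z)^2+.443z(4-3z)$.
The difference between $\omega^2$ and this polynomial is
$$
z(.0011-.000675z)+z^3(.06848-.07249z+.00246z^2+.001681z^3).
$$
For V the last factor is at most $1.44^2(1-z)^2+.458z(4-3z)$,
and the difference is
$$
z(.0112+.0556z-.064z^2+.0016z^3).
$$
Both differences are nonnegative on $[0,1]$. Hence (\ref{eq:goal}) holds.
\end{proof}

Propositions~\ref{pro:stable}, \ref{pro:nine} and \ref{pro:eight} together prove
Theorem~\ref{thm:principal}.

\section{Miscellaneous consequences}

In counting orbits we disregard scale, and we omit the irreducible factors
in which the orbit has zero component.

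\begin{cor}
Up to congruence, only finitely many minimal orbits of $s$-representations
span cones which are not area-minimizing.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:large} such an orbit has $N<724$.
In each irreducible factor, $R_H$ spans $\mathfrak a$ and meets every
$W$-orbit of roots.
So the rank and the multiplicities are at most $N$,
which leaves finitely many symmetric pairs.
Each of them has finitely many minimal orbits by \cite{HSTT}.
\end{proof}

\begin{cor}
Let $M$ be a compact, full, irreducible, minimal isoparametric submanifold of
codimension at least two in a sphere.
Suppose that $M$ is not the $120$-dimensional principal orbit associated with
$(\mathfrak e_8,\mathfrak{so}(16))$.
Then the following are equivalent:
\begin{enumerate}
\item $C_M$ is area-minimizing,
\item $C_M$ is stable,
\item $\mu\ge8$.
\end{enumerate}
\end{cor}

\begin{proof}
By Thorbergsson's theorem \cite{Thorbergsson}, such a submanifold is a principal
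orbit of an irreducible $s$-representation of rank at least three.
So Theorem~\ref{thm:principal} applies.
\end{proof}

\begin{ex}\rm
Let $n\ge3$. The real symmetric $n\times n$ matrices whose eigenvalues are the
zeros of $H_n$ span an area-minimizing cone if and only if $n\ge9$.
For a compact simple Lie group $G$ of rank at least two,
the minimal adjoint orbit of type $G/T$ spans an area-minimizing cone
if and only if the rank is at least four.
In all other cases these cones are unstable, by Proposition~\ref{pro:stable}.
\end{ex}

\begin{rem}\rm
Two questions remain open.
For $(\mathfrak e_8,\mathfrak{so}(16))$ the cone over the minimal principal orbit
is stable, but $\kappa=(120/121)^2$ is too close to $1$ for the pairs of
Lemma~\ref{lem:pairs}. We do not know whether this cone is area-minimizing.
Also, we do not claim that the constants of Theorem~\ref{thm:large} are optimal,
and we have not classified the finitely many singular or reducible cases
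below them.
\end{rem}

\end{document}
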